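\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title{{\bf Existence of twisted modules for a vertex operator (super)algebra without finite generation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vertex operator superalgebra whose modes satisfy polynomial energy bounds in some norms and for which $\log\dim V_{(k)}=o(k/\log k)$. For an automorphism $g$ of finite order, we prove that $V$ has an irreducible lower-bounded generalized $g$-twisted module if and only if $g$ preserves a block of $V$. We assume neither finite generation nor unitarity, and $V$ need not be of CFT type. The theorem also covers automorphisms of infinite order satisfying a growth condition. The hypotheses pass to subalgebras and quotients. Consequently, the twisted Zhu's algebra is nonzero for every finite-order automorphism of every indecomposable vertex operator algebra that is a subquotient of a strongly finitely generated grading-restricted vertex superalgebra. The proof shows that if there were no twisted module, the genus-one trace functions of $V$ with $g$ inserted would decay doubly exponentially at a cusp.
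\end{abstract}

\section{Introduction}

Orbifold theory starts from the twisted modules for a vertex operator algebra $V$, and their existence is a nontrivial problem. For an automorphism $g$ of finite order, Dong, Li and Mason \cite{DLM1} constructed an algebra $A_g(V)$ which is nonzero exactly when a nonzero lower-bounded $g$-twisted module exists, and they left its nonvanishing as a conjecture. They proved it in \cite{DLM2} when $V$ is simple and $C_2$-cofinite.

Huang \cite[Theorems 4.1 and 4.7, Corollary 4.6]{H} asserted existence for every grading-restricted vertex superalgebra and every automorphism. This is not true as stated. Han and Shen \cite[Proposition 3.3]{HS} observed that $U\oplus U$ has no nonzero twisted module for the interchange of the two summands. The last step in the proof of \cite[Theorem 3.4]{H} does not exclude cancellations among the defining relations, so that argument does not settle the simple case either.

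For strongly finitely generated algebras, trace functions near a cusp have recently been estimated without $C_2$-cofiniteness in \cite{P1} and \cite{P2}. The second paper obtains in this way a nonvanishing result for the class of the vacuum. These are the works closest to ours. For estimates in the unitary case, see \cite{P3}.

Strong finite generation, however, does not pass to subalgebras. Many vertex operator algebras are defined as cosets, as kernels of screening operators, as BRST cohomologies (see for example \cite{BLL}), or as simple quotients of these. Twisted modules for such an algebra cannot in general be obtained by restriction. Its automorphisms need not extend to the larger algebra, and a restricted module need not be annihilated by the ideal that one divides by.

In this paper we prove the existence theorem with no assumption on generators. We call $V$ \emph{moderate} if $\log\dim V_{(k)}=o(k/\log k)$ and, for each finite set of fields, the modes acting in weights at most $K$ are bounded by a power of $K$ in suitable norms. The norms may depend on $K$ and on the fields. Definition \ref{moderate} gives the corresponding notion for a pair $(V,g)$. It imposes no further condition when $g$ has finite order. Our main result, Theorem \ref{main}, says that for a moderate pair, an irreducible lower-bounded generalized $g$-twisted module exists if and only if $g$ preserves a block of $V$. Thus the obstruction found by Han and Shen is the only one.

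Moderation passes to all subalgebras and quotients. It holds for strongly finitely generated grading-restricted vertex superalgebras, including those with negative weights or with no conformal vector. Hence the theorem applies to all the constructions above when they start from such an algebra, and to every finite-order automorphism of the result. It also applies to algebras of faster growth, such as $\mathcal{W}_{1+\infty}$ and its subquotients.

The use of genus-one correlation functions goes back to \cite{Z} and \cite{DLM2}. We cannot reduce these functions to those of finitely many generators, and we proceed as follows instead. If no twisted module exists, the vacuum is a finite sum of twisted Zhu products. On a twisted cylinder of length $t$, this relation expresses the identity through two fields placed near opposite ends, with a kernel of size $e^{-\delta t}$. We nest exponentially many copies of the relation and bound the resulting correlation function by plurisubharmonicity. The trace functions then decay faster than the Phragm\'en--Lindel\"of principle allows.

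We do not settle the conjecture for indecomposable algebras that are not moderate. Our proof also needs a conformal vector in the algebra whose twisted modules are sought.

Weights in this paper lie in $\frac12\Z$ and are independent of parity. Weight spaces are finite dimensional and vanish in sufficiently negative weight. Automorphisms preserve weight and parity, and they fix the conformal vector $\omega$ when there is one. Subalgebras and ideals are graded by weight and parity. We write $V_{\le w}=\coprod_{k\le w}V_{(k)}$. Except in Section 3, $V$ is a nonzero vertex operator superalgebra.

Section 2 reduces the existence problem to a question about the vacuum. Section 3 introduces moderate pairs and gives examples. Section 4 contains the estimates for genus-one correlation functions. We prove the main theorem in Section 5 and derive consequences in Section 6.

\section{Twisted modules and the subspace $O_g(V)$}

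Write the unipotent part of $g$ as $e^{2\pi i\cN}$, where $\cN$ is a locally nilpotent derivation. A vector $u$ is \emph{homogeneous} if it has a weight and a parity and lies in a generalized eigenspace of $g$. If the eigenvalue is $e^{2\pi i\alpha}$, an \emph{index} of $u$ is a number $m\in\alpha-\wt u+\Z$.

A \emph{weak $g$-twisted module} is a space $W$ with operators $u(m)$, for $u$ homogeneous and $m$ an index of $u$, depending linearly on $u$. We require that $u(m)w=0$ when $\Re m$ is large, that $\one(m)=\delta_{m,0}$, and that for $n\in\Z$,
\begin{align}\label{jacobi}
\sum_{j\ge0}(-1)^j\binom nj&\Big(u(m+n-j)v(k+j)-(-1)^{n+|u||v|}v(k+n-j)u(m+j)\Big)\nonumber\\
&=\sum_{j\ge0}\Big(\Big(\binom{m+\wt u-1+\cN}{j}u\Big)_{n+j}v\Big)(m+k+n).
\end{align}
This is Bakalov's identity \cite{B} for the fields $Y^g(u,x)=\sum_m(x^{-\cN}u)(m)x^{-m-\wt u}$. For the lower-bounded modules below, it is equivalent to the duality property used in \cite{H}; see \cite[Section 2]{HY}. The case $n=0$ is the commutator formula. Taking $v=\one$ and $n=-2$ gives
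\begin{equation}\label{der}
(L(-1)u)(m)=-((m+\wt u+\cN)u)(m).
\end{equation}

A \emph{lower-bounded generalized $g$-twisted module} has in addition a compatible parity grading and a compatible locally finite action of $g$. It is the direct sum of the generalized eigenspaces of $L(0)=\omega(0)$, and the real parts of the eigenvalues are bounded below. Its submodules are required to respect these structures.

Put $Y_m(u,x)=Y((1+x)^{m+\wt u-1+\cN}u,x)$. Let $O_g(V)$ be the span of the elements
\begin{equation}\label{O}
\res_x x^{-p}Y_m(u,x)v,\qquad p\in\Z,\quad 0<\Re m<p,
\end{equation}
where $u$ is homogeneous, $m$ is an index of $u$ and $v\in V$. For a vertex operator algebra and $g$ of finite order, $V/O_g(V)=A_g(V)$ by \cite[Lemma 2.2]{DLM1}.

The next result is known in closely related settings \cite{DLM1,HY}. We prove it in our generality, following the idea of Li's regular representations \cite{L1}.

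\begin{prop}\label{criterion}
If $\one\notin O_g(V)$, then $V$ has an irreducible lower-bounded generalized $g$-twisted module.
\end{prop}
\pf
Let $D$ be the span of the even and odd functionals $\varphi\in V^*$ with the following property: for each homogeneous $u$, there are an index $m$ and an integer $l$ such that $\varphi(Y_m(u,x)v)\in x^l\C[x^{-1}]$ for all $v$. Since $Y_{m+1}=(1+x)Y_m$, this series is the expansion of a rational function for every index $m$. Define
$$(u(m)\varphi)(v)=(-1)^{|u||\varphi|}\res_{x=-1}\varphi(Y_m(u,x)v).$$
Truncation and the vacuum property are immediate.

Let $N$ be an order of locality for $u$ and $u'$, and put $R=\varphi(Y_m(u,x_1)Y_k(u',x_2)v)$. When $\Re m$ and $\Re k$ are large, $(x_1-x_2)^NR$ is a Laurent polynomial whose degrees are bounded above independently of $v$, because either operator can be placed on the left. So for all indices $R$ is rational, and its pole orders at $x_j=-1,\infty$ are bounded independently of $v$. Hence $D$ is stable under the operators just defined.

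Apply (\ref{jacobi}) for $u,u'$ to $\varphi$ and evaluate at $v$. Up to a common sign, the two sums on the left are the two iterated residues of $(x_1-x_2)^nR$ at $x_1=x_2=-1$. Their difference is $\res_{x_2=-1}\res_{x_1=x_2}(x_1-x_2)^nR$. By associativity in $V$, this gives the right-hand side. Thus $D$ is a weak $g$-twisted module.

A nonzero even functional vanishing on $O_g(V)$ lies in $D$ and is killed by all $u(m)$ with $\Re m>0$. By the commutator formula, it is killed by every product of modes whose total index has positive real part.

Let $P$ be the universal weak module generated by a vector $w$ with this last property. To construct it, divide the tensor algebra on the modes by the left ideal generated by these products, and then impose the axioms, which have become finite sums. We have shown that $P\ne0$. It is graded by total index and by parity, and $g$ acts on it locally finitely, fixing $w$. Its even part of total index $0$ is a unital algebra $A$, since each of its elements is the image of $w$ under an endomorphism of $P$.

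We claim that $A(L(0)-h)\ne A$ for some $h\in\C$. Otherwise right multiplication by $L(0)-h$ is always surjective. Since $\dim A$ is countable, it is bijective for uncountably many $h$, and the elements $(L(0)-h)^{-1}$ are linearly dependent. Then a nonzero polynomial in $L(0)$ vanishes in $A$, contradicting surjectivity.

For such an $h$, divide $P$ by the submodule generated by $(L(0)-h)w$. The quotient is nonzero. Since $[L(0),u(m)]=-((m+\cN)u)(m)$, it is a lower-bounded generalized module. It is cyclic, so it has an irreducible quotient by Zorn's lemma, as in \cite[Theorem 4.7]{H}.
\epfv

\section{Energy bounds and growth}

In this section $V$ is a grading-restricted vertex superalgebra, with or without a conformal vector. From now on $u(m)=u_{m+\wt u-1}$ denotes a mode acting on $V$ itself, unless a twisted module is specified. It lowers weights by $m$.

\begin{defn}\label{moderate}
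{\rm The pair $(V,g)$ is \emph{moderate} if there is a function $\phi\ge0$ with $\phi(k)=o(k/\log k)$ as $k\to\infty$ such that:
\begin{enumerate}
\item $\dim V_{(k)}\le e^{\phi(k)}$ for all $k$.
\item For every finite set $S$ of weight vectors there is a constant $C$ with the following property. For each $K\ge2$ one can choose norms on the spaces $V_{(k)}$, $k\le K$, in which
$$\|u(m)|_{V_{(k)}}\|\le K^C,\qquad \|g|_{V_{(k)}}\|\le K^Ce^{\phi(k)}$$
whenever $u\in S$ and $k,k-m\le K$.
\end{enumerate}
We call $V$ \emph{moderate} if $(V,1)$ is moderate.}
\end{defn}

\begin{prop}\label{closure}
\begin{enumerate}
\item It is enough to check Condition 2 for finite subsets of a generating set of $V$.
\item If $(V,g)$ is moderate, then so is every $g$-stable subalgebra and every quotient by a $g$-stable ideal, with the induced automorphism.
\item If $V$ is moderate and $g$ is semisimple with eigenvalues of absolute value $1$, then $(V,g)$ is moderate. This applies to every $g$ of finite order.
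\end{enumerate}
\end{prop}
\pf
For fixed $u,v,n$, the iterate formula expresses a mode of $u_nv$ between weights at most $K$ as a sum of $O(K)$ products of a mode of $u$ and a mode of $v$. The coefficients are at most $K^C$, and the intermediate weights are at most $K+C$. This proves the first assertion.

For the second, use restricted norms and quotient norms.

For the third, enlarge $S$ to a basis of some $V_{\le w}$ and replace $\|v\|$ by $\sup_{j\in\Z}\|g^jv\|$. Then $g$ is an isometry. The bounds for the modes persist, since $g^ju(m)v=(g^ju)(m)g^jv$ and the vectors $g^ju$ form a bounded set.
\epfv

The next result is a quantitative form of the spanning argument of Karel and Li \cite{KL}; compare the estimates in \cite{P1,P2}.

\begin{prop}\label{sfg}
If $V$ is strongly finitely generated and the eigenvalues of $g$ have absolute value $1$, then $(V,g)$ is moderate with $\phi(k)=O(\sqrt k)$.
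\end{prop}
\pf
Let $V_{(k)}=0$ for $k<-c$. We first show that for large $k$, the space $V_{(k)}$ is spanned by elements $L(-1)a$ and by elements $a_{-1}b$ with $\wt a,\wt b>0$. Li's filtration \cite{L2} is finite on each weight space. Its associated graded algebra is supercommutative and is generated by the derivatives of the strong generators. Write a monomial of weight $k$ in this algebra as $(\partial^ja)y$, where $a$ is a generator and $\partial^ja$ has positive weight. If $\wt y>0$, the monomial has the required form. Otherwise $j$ is large, and modulo total derivatives the monomial equals $\pm(\partial^{j-l}a)(\partial^ly)$ for a fixed $l>c$. Both factors now have positive weight. The assertion follows by lifting to $V$.

Choose $w\ge0$ such that this holds for $k>w$. Choose a homogeneous basis $u^1,\dots,u^r$ of $V_{\le w}$ in which $gu^i$ is $\mu_iu^i$ or $\mu_iu^i+u^{i-1}$. Put $\deg v=\max(2\wt v,1)$. Then $\deg(a_jb)<\deg a+\deg b$ for $j\ge0$. A \emph{word} is a product of modes of the $u^i$, and its degree is the sum of the corresponding $\deg u^i$.

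For $\wt a,\wt b>0$, the iterate and commutator formulas give
$$(a_{-1}b)(m)=\sum_{l<0}a(l)b(m-l)+(-1)^{|a||b|}\sum_{l\ge0}b(m-l)a(l)+\sum_{j\ge0}c_j(a_jb)(m),$$
where the $c_j$ depend only on $\wt a$. In each product, the intermediate weight is at most the larger of the initial and final weights. Also $(L(-1)a)(m)=-(m+\wt a)a(m)$. Induction on weight now yields the following statement.
\begin{quote}
$(*)$ Between weights at most $K$, a mode of a weight vector $v$ is a linear combination of words of degree at most $\deg v$ whose intermediate weights are at most $K$. The absolute values of the coefficients have sum at most $K^{C_v}$.
\end{quote}

An \emph{expression} is a word applied to a basis vector $u^i$ of weight at most $0$, with all intermediate and final weights in $[-c,K]$. Its degree is that of the word. It is \emph{reduced} if every mode raises the weight. A reduced expression has length at most $2(K+c)$ and degree $O(K)$.

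In a nonreduced expression, move the rightmost nonraising mode to the right end, where it acts on $V_{\le0}$ by one of finitely many matrices. This does not increase intermediate weights. Apply $(*)$ to the commutators. An expression of degree $d$ thereby becomes a combination of expressions of smaller degree. The absolute values of the coefficients have sum at most $dK^C$, and each new expression contains a bounded number of new modes.

Since $v=v(-\wt v)\one$, it follows that the reduced expressions span $V_{\le K}$. Interchanging two raising modes also changes an expression only by terms of smaller degree, so the modes can be put in a fixed order. Counting coloured partitions gives $\log\dim V_{(k)}=O(\sqrt k)$.

Assign to each mode of $u^i$ the cost $K^iR^{\deg u^i}$, and let $\rho(x)$ be the product of the costs in an expression $x$. Define
$$\|v\|=\inf\Big\{\sum|c_x|\rho(x)\ :\ v=\sum c_xx,\ x\text{ reduced}\Big\}.$$
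A new expression $x'$ in the reduction above satisfies $\rho(x')\le K^CR^{-1}\rho(x)$. Take $R$ to be a sufficiently large power of $K$. Induction on degree gives $\|x\|\le\rho(x)$ for all expressions of degree at most $C_0K$. Here $C_0$ is fixed in advance, large enough to allow one mode applied to a reduced expression. Hence the modes of $u^i$ have norm at most $K^iR^{\deg u^i}$.

Finally, $g$ acts on a reduced expression one factor at a time, so its norm is at most $C(1+1/K)^{2(K+c)}$. This is bounded in $K$. Proposition \ref{closure} completes the proof.
\epfv

\begin{exam}\label{W}
{\rm A unitary vertex operator algebra with polynomial energy bounds in the sense of \cite{CKLW} satisfies Condition 2 for $g=1$. It is therefore moderate if it satisfies Condition 1.

The simple algebra $\mathcal W_{1+\infty}$ of any central charge is moderate. Indeed, by \cite{FKRW} it is a subquotient of the vacuum $\widehat{\mathfrak{gl}}_\infty$-module $\C[x_{ij}:i,j\ge0]$, with $\wt x_{ij}=i+j+1$. A generating field has modes $\sum_jP(j,m)E_{j-m,j}$ for a polynomial $P$. The $E_{ij}$ act by the standard differential operators of order at most two with coefficients of degree at most one. Between weights at most $K$, only $O(K)$ of them contribute, each with norm $O(K^2)$ in the $\ell^1$-norm on monomials. Counting plane partitions gives $\phi(k)=O(k^{2/3})$. For nonintegral central charge this order is attained, so the algebra is not a subquotient of a strongly finitely generated one.}
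\end{exam}

\section{Estimates for genus-one correlation functions}

Let $(V,g)$ be moderate. Put
$$\gamma=ge^{2\pi iL(0)},\qquad X(u,z)=Y(e^{zL(0)}u,e^z)=\sum_mu(m)e^{-mz},$$
and let $Y[u,z]=Y(e^{zL(0)}u,e^z-1)$ be Zhu's vertex operator. For $0<L\le1$, set
\begin{equation}\label{F}
F(u_1,z_1;\dots;u_n,z_n)=\str_V\big(\gamma X(u_1,z_1)\cdots X(u_n,z_n)e^{-L\cdot L(0)}\big)
\end{equation}
and $\Theta(L)=\sup_k e^{2\phi(k)-Lk/2}$, the supremum being over the weights of $V$.

For any $\eta>0$ and small $L$, we have $2\phi(k)\le Lk/2$ when $k\ge e^{\eta/L}$. Therefore
\begin{equation}\label{theta}
\log\Theta(L)\le e^{o(1/L)}\qquad(L\to0).
\end{equation}

Fix $U=V_{\le w}$ with a norm $|\cdot|$. Constants below may depend on $U$, but not on $n$ or $L$.

\begin{lemma}\label{ordered}
Let $u_1,\dots,u_n\in U$. Suppose that the numbers $\epsilon_j=\Re(z_j-z_{j+1})$ for $j<n$ and $\epsilon_n=L+\Re(z_n-z_1)$ are positive, with minimum $\epsilon$. Then the series $(\ref{F})$ converges absolutely, and the sum of the absolute values of its terms is at most
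$$\Theta(L)(2n/\epsilon)^{Cn}|u_1|\cdots|u_n|.$$
\end{lemma}
\pf
At the cost of a factor $C^n$, we may take the $u_j$ from a fixed homogeneous basis. A term is indexed by its intermediate weights $k_1,\dots,k_n$. Its absolute value is $e^{-\sum\epsilon_jk_j}$ times that of the supertrace of a product of $\gamma$ and $n$ modes.

Let $k_*=\min k_j$ and $K=\max(2,k_1,\dots,k_n)$. By cyclicity, we can take the supertrace on $V_{(k_*)}$ and let $\gamma$ act there, replacing some $u_j$ by $\gamma^{-1}u_j$. The supertrace is then at most $K^{Cn}e^{2\phi(k_*)}$ in absolute value. Since $\sum\epsilon_jk_j\ge Lk_*$, the whole sum is at most
$$\Theta(L)\sum_{k_1,\dots,k_n}K^{Cn}e^{-\frac12\sum\epsilon_jk_j}.$$
The weights are bounded below and $\sum\epsilon_j\le1$, so shifting them to be nonnegative costs only a constant. Now use $(2+x)^Ae^{-\epsilon x/4}\le(2+4A/\epsilon)^A$ for $x=\sum k_j$, and sum the remaining $n$ geometric series.
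\epfv

\begin{prop}\label{continuation}
The function $F$ extends meromorphically to $\C^n$, with poles only where some $z_i-z_j$, $i\ne j$, lies in $\Lambda=L\Z+2\pi i\Z$. It has the following properties.
\begin{enumerate}
\item It is supersymmetric in the pairs $(u_j,z_j)$, and inserting $\one$ does not change it.
\item Replacing $z_j$ by $z_j-L$ has the same effect as replacing $u_j$ by $\gamma^{-1}u_j$.
\item The Laurent expansion of $F(u,z;v,z';\dots)$ at $z=z'$ is $F(Y[u,z-z']v,z';\dots)$.
\end{enumerate}
\end{prop}
\pf
By duality in $V$, the supertrace of $\gamma X(u_1,z_1)\cdots X(u_n,z_n)$ on $V_{(k)}$ is the expansion of a rational function $G_k$ of the $e^{z_j/2}$. It has Properties 1 and 3. For an order of locality $N$ and $P=\prod_{i<j}(e^{z_i}-e^{z_j})^N$, the function $PG_k$ is entire.

Let $\Omega$ be the tube defined by $|\Re(z_i-z_j)|<L$. The supremum of $|PG_k|$ over the imaginary parts is a logarithmically convex function of the real parts. By Lemma \ref{ordered}, these suprema are summable against $e^{-Lk}$ at points of $\Omega$ with distinct real parts. Every point of the base of $\Omega$ has a neighbourhood inside the convex hull of finitely many such points. Thus $\sum_ke^{-Lk}PG_k$ converges locally uniformly on $\Omega$. This extends $F$ to $\Omega$, with Properties 1 and 3.

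We have $e^{-L\cdot L(0)}X(u,z)=X(u,z-L)e^{-L\cdot L(0)}$. Hence cyclicity of the supertrace gives Property 2 on $\Omega$ when $z_j$ has the strictly largest real part.

Every point of $\C^n$ has an $L\Z^n$-translate in $\Omega$. For a generic point, any two such translates are related by moves that lower the largest real part by $L$, and by their inverses. So Property 2 defines a consistent extension to $\C^n$.
\epfv

We shall need a bound for points that are separated from each other but whose real parts may coincide.

\begin{prop}\label{bound}
Let $n\ge2$, $0<\rho\le L$ and $u_j\in U$. Suppose that $|\Re z_j|\le L$ and that the mutual distances of the $z_j$ modulo $\Lambda$ exceed $2\rho$. Then
$$|F(u_1,z_1;\dots;u_n,z_n)|\le\Theta(L)(2n/\rho)^{Cn}|u_1|\cdots|u_n|.$$
\end{prop}
\pf
We may assume that $|u_j|=1$. The function $F$ is holomorphic on the closed polydisc of radius $\rho$ about $(z_j)$. So $\log|F|$ at the centre is at most its mean over the polydisc.

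At a point of the polydisc, let $\epsilon$ be the least distance between two real parts modulo $L$. Almost everywhere $\epsilon>0$. We can then reach the region of Lemma \ref{ordered} by a permutation and a bounded number of translations in each variable. This gives
$$\log|F|\le\log\Theta(L)+Cn\log(2n/\epsilon).$$
Under the uniform measure, the real parts are independent. Each has density at most $1/\rho$ and is supported in an interval of length $2\rho\le2L$. Hence the set where $\epsilon<x$ has measure at most $Cn^2x/\rho$. The mean of $\log(1/\epsilon)$ is therefore at most $1+\log(Cn^2/\rho)$, and the bound follows.
\epfv

We also use the one-point functions
$$Z(v,\tau)=\sum_ke^{2\pi ik\tau}\str_{V_{(k)}}(\gamma v(0)).$$
By Lemma \ref{ordered} they are holomorphic on the upper half-plane, and
\begin{equation}\label{onepoint}
|Z(v,\tau)|\le\Theta(L)(2/L)^C|v|\qquad(v\in U,\ L=2\pi\Im\tau\le1).
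\end{equation}

\section{Existence of irreducible lower-bounded generalized twisted modules}

The following estimate is the main step.

\begin{prop}\label{decay}
Suppose that $(V,g)$ is moderate and $\one\in O_g(V)$. For every $v\in V$ there is $c>0$ such that
$$|Z(v,i/t)|\le\exp(-e^{ct})$$
for all large real $t$.
\end{prop}
\pf
Substituting $x=e^z-1$ in (\ref{O}), we obtain a relation
\begin{equation}\label{relation}
\one=\sum_{l=1}^r\res_z\kappa_l(z)Y[e^{z\cN}a_l,z]b_l,\qquad
\kappa_l(z)=\frac{e^{m_lz}}{(e^z-1)^{p_l}},
\end{equation}
where $0<\Re m_l<p_l$ and $\gamma a_l=e^{2\pi i(m_l+\cN)}a_l$. By projecting to the generalized eigenspace of $\gamma$ containing $\one$, we may assume that $\gamma b_l=e^{2\pi i(-m_l+\cN)}b_l$. There is $\delta>0$ such that
\begin{equation}\label{kernel}
|\kappa_l(z)|\le Ce^{-\delta|\Re z|}\qquad(|\Re z|\ge1).
\end{equation}
Choose $U$ to contain $v$ and all the $a_l$ and $b_l$.

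We now use the conformal vector. By \cite[Theorem 4.2.1]{Z}, whose proof is unchanged for superalgebras, the operator
$$L[0]=L(0)+\sum_{j\ge1}\frac{(-1)^{j-1}}{j(j+1)}L(j)$$
satisfies $\tau^{L[0]}Y[u,z]\tau^{-L[0]}=Y[\tau^{L[0]}u,\tau z]$. It preserves $U$ and commutes with $\gamma$. For $t\ge2\pi$, put $\tau=i/t$, $L=2\pi/t$ and
$$F_t(u_1,z_1;\dots;u_n,z_n)=F(\tau^{L[0]}u_1,\tau z_1;\dots;\tau^{L[0]}u_n,\tau z_n).$$
This function has Properties 1 and 3 of Proposition \ref{continuation}. Its poles occur only when two points agree modulo $2\pi i\Z+2\pi t\Z$. Replacing $z_j$ by $z_j+2\pi i$ has the same effect as replacing $u_j$ by $\gamma^{-1}u_j$.

Let $0<R<\pi t$. Let $\mathbf x$ be a nonempty list of insertions at distinct points of the torus, whose real parts lie outside $[-R,R]+2\pi t\Z$. Consider
$$h(z,z')=\sum_{l=1}^r\kappa_l(z-z')\,F_t(e^{z\cN}a_l,z;\ e^{z'\cN}b_l,z';\ \mathbf x).$$
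It is $2\pi i$-periodic in each variable separately. For $|\Re z|,|\Re z'|\le R$, its only poles are at $z-z'\in2\pi i\Z$. Applying the automorphism $e^{z'\cN}$ to (\ref{relation}) shows that $\res_{z=z'}h=F_t(\mathbf x)$.

Write $\langle h\rangle_{a,b}$ for the mean of $h$ over $z\in a+i[0,2\pi]$ and $z'\in b+i[0,2\pi]$. The residue theorem on the cylinder gives $F_t(\mathbf x)=\langle h\rangle_{R,0}-\langle h\rangle_{-R,0}$. In each term, we can move the circle of $z'$ to the opposite end without crossing a pole. Thus
\begin{equation}\label{insert}
F_t(\mathbf x)=\langle h\rangle_{R,-R}-\langle h\rangle_{-R,R}.
\end{equation}
The open strip $|\Re z|<R$ is still free of insertions, so (\ref{insert}) can be applied again with any smaller $R$.

Start with $F_t(\tau^{-L[0]}v,3t)=Z(v,i/t)$. For an integer $n\ge t$, apply (\ref{insert}) successively with $R=t(2-j/n)$, $j=1,\dots,n$. This expresses $Z(v,i/t)$ as a signed sum of $(2r)^n$ means. Each integrand is a product of $n$ kernels and one $(2n+1)$-point function.

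By (\ref{kernel}), the product of the kernels is at most $(Ce^{-2\delta t})^n$. In the original function $F$, all vectors lie in $U$ and have norm at most $t^C$. The points $\tau z$ have real parts in $[-L,0]$, and their imaginary parts differ by at least $1/n$ modulo $2\pi$. So Proposition \ref{bound} applies with $\rho=1/(4n)$. Since $n\ge t$, we obtain
$$|Z(v,i/t)|\le\Theta(2\pi/t)\,\big(n^{C_1}e^{-2\delta t}\big)^n,$$
with $C_1$ independent of $n$ and $t$.

For large $t$, take $n=\lfloor e^{\delta t/C_1}\rfloor$. The right-hand side is then at most $\Theta(2\pi/t)e^{-\delta tn}$. By (\ref{theta}), the assertion holds with $c=\delta/C_1$.
\epfv

\begin{cor}\label{vanish}
If $(V,g)$ is moderate and $\one\in O_g(V)$, then $Z(v,\tau)=0$ for all $v$ and $\tau$.
\end{cor}
\pf
Take $c$ as in Proposition \ref{decay}. For $\Re\zeta\ge0$, put $t=1+\frac2c\log(1+\zeta)$ and
$$f(\zeta)=Z(v,i/t)\,e^{-\sqrt{1+\zeta}}.$$
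Since $\Im t$ is bounded, (\ref{theta}) and (\ref{onepoint}) give $\log|Z(v,i/t)|\le|1+\zeta|^{o(1)}$ as $\zeta\to\infty$. Hence $f$ is bounded. On the positive real axis, $f(\zeta)=O(e^{-\zeta^2})$.

For $N>0$, the function $f(\zeta)e^{N\zeta}$ has exponential type and is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded in both quadrants. It is therefore bounded in the half-plane by the supremum of $|f|$ on the imaginary axis. Letting $N\to\infty$ gives $f=0$.
\epfv

Since $\dim V_{(0)}<\infty$, the algebra $V$ is a finite direct sum of indecomposable ideals, its \emph{blocks}. Their vacua are the primitive idempotents in the even part of $\ker L(-1)$, and $g$ permutes them. For algebras without negative weights, the first part of the next lemma is due to Dong and Mason \cite{DM}.

\begin{lemma}\label{simple}
\begin{enumerate}
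\item An indecomposable $V$ has a unique maximal ideal.
\item If $V$ is simple, the series $Z(v,\tau)$ is nonzero for some $v$.
\end{enumerate}
\end{lemma}
\pf
For even $e\in V_{(0)}$, we have $[e(0),u(m)]=\sum_{j\ge0}(-1)^j(e_ju)(m)$, and $\wt e_ju<\wt u$. So $\operatorname{ad}e(0)$ is nilpotent on each mode, and the generalized eigenspaces of $e(0)$ are ideals. If $I\ne I'$ are maximal ideals, write $\one=e+e'$ with $e\in I$ and $e'\in I'$ even of weight $0$. Then $e(0)$ has both $0$ and $1$ as eigenvalues, so $V$ is decomposable.

Now let $V$ be simple, and let $\sigma$ be the parity automorphism. We claim that $V$ is an irreducible module even when parity is ignored. A nonzero proper submodule $I$ would give $V=I\oplus\sigma I$. The operator equal to $1$ on $I$ and $-1$ on $\sigma I$ is odd and commutes with all modes. It sends $\one$ to an odd central element $a$ with $a_{-1}a=\one$, contradicting skew-symmetry.

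Let $V_{(k_0)}$ be the lowest weight space. The operators $v(0)$ on it form an algebra \cite{Z}. For any nonzero $w$, the vectors $v(m)w$ span a submodule and hence span $V$. So this algebra acts irreducibly, and it equals $\operatorname{End}V_{(k_0)}$ by Burnside's theorem. Thus $\str_{V_{(k_0)}}(\gamma v(0))\ne0$ for some $v$.
\epfv

\begin{thm}\label{main}
Let $V$ be a vertex operator superalgebra and $g$ an automorphism such that $(V,g)$ is moderate. Then the following are equivalent:
\begin{enumerate}
\item $g$ preserves a block of $V$.
\item $\one\notin O_g(V)$.
\item $V$ has an irreducible lower-bounded generalized $g$-twisted module.
\item $V$ has a nonzero weak $g$-twisted module.
\end{enumerate}
In particular, they all hold when $V$ is simple or of CFT type.
\end{thm}
\pf
Assume 1. The unique maximal ideal of a $g$-stable block is $g$-stable, so $V$ has a simple quotient $\overline V$ on which $g$ acts. The pair $(\overline V,g)$ is moderate by Proposition \ref{closure}. By Corollary \ref{vanish} and Lemma \ref{simple}, $\one\notin O_g(\overline V)$. This gives 2.

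Proposition \ref{criterion} shows that 2 implies 3, and 3 clearly implies 4.

Finally, suppose that $g$ preserves no block. We argue as in \cite{HS}. Let $e_0,\dots,e_{l-1}$ be an orbit of block vacua, with $l>1$ and $e_j=g^je_0$. For $\xi=e^{2\pi i/l}$, put $a=\sum\xi^je_j$ and $b=\sum\xi^{-j}e_j$. The indices of $a$ are not integers and $L(-1)a=0$. By (\ref{der}), $a$ acts as zero on every weak twisted module. By (\ref{jacobi}) with $n=-1$, so does $a_{-1}b=\sum e_j$. Summing over the orbits shows that $\one$ acts as zero, so 4 fails.
\epfv

\section{Subquotients and ordinary twisted modules}

A \emph{subquotient} is a quotient of a subalgebra, with the induced grading.

\begin{cor}\label{subquotient}
Let $V$ be an indecomposable vertex operator superalgebra. Assume that $V$ is a subquotient of a strongly finitely generated grading-restricted vertex superalgebra, or of $\mathcal W_{1+\infty}$. Let $g$ be an automorphism of $V$ of finite order, or more generally a semisimple automorphism with eigenvalues of absolute value $1$. Then $V$ has an irreducible lower-bounded generalized $g$-twisted module.
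\end{cor}
\pf
The larger algebra is moderate by Proposition \ref{sfg} or Example \ref{W}. By Proposition \ref{closure}, so are $V$ and then $(V,g)$. Apply Theorem \ref{main}.
\epfv

Here $g$ need not be induced from the larger algebra, and $V$ need not be finitely generated. The corollary applies in particular to the cohomology $\ker Q/\operatorname{im}Q$ of a weight-preserving odd derivation with $Q^2=0$, provided that it is indecomposable and has a conformal vector. Fermionic ghosts of nonpositive weight are allowed in the larger algebra.

We next obtain ordinary modules, that is, modules on which $L(0)$ is semisimple with finite-dimensional eigenspaces.

\begin{cor}
Let $V$ be an indecomposable moderate vertex operator algebra and $g$ an automorphism of finite order. Then $A_g(V)\ne0$. If $A_g(V)$ is finite dimensional, then $V$ has an irreducible ordinary $g$-twisted module.
\end{cor}
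\pf
The first assertion follows from Proposition \ref{closure} and Theorem \ref{main}. By \cite[Theorem 9.1]{DLM1}, an irreducible ordinary $g$-twisted module exists whenever $A_g(V)$ is nonzero and finite dimensional.
\epfv

The restriction on the eigenvalues can be dropped for very general automorphisms.

\begin{cor}
Let $V$ be indecomposable and moderate. Let $V=\coprod_{\lambda\in\Z^d}V^\lambda$ be an additional algebra grading with $\omega\in V^0$, and let $g_0$ be an automorphism of finite order preserving each $V^\lambda$. For $s\in\C^d$, let $g_s$ act on $V^\lambda$ as $e^{2\pi is\cdot\lambda}g_0$. Then for all $s$ outside a countable union of proper algebraic subsets, $V$ has an irreducible lower-bounded generalized $g_s$-twisted module.
\end{cor}
\pf
The indices for $g_s$ have the form $m+s\cdot\lambda$ with $m$ rational, and the elements (\ref{O}) are polynomial in $s$. Taking $u$ and $v$ from a homogeneous basis gives countably many finite families of such elements.

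For each family, the set of $s$ for which $\one$ lies in its span is constructible. The inequalities in (\ref{O}) are open conditions on $\Re s$. If they can be satisfied, they hold on a nonempty open set of real $s$, which is Zariski dense in $\C^d$. By Theorem \ref{main}, the constructible set misses these real points. It therefore lies in a proper algebraic subset. Outside the union of these subsets $\one\notin O_{g_s}(V)$, and Proposition \ref{criterion} applies.
\epfv

\begin{rema}
{\rm The relation $\one\in O_g(V)$ involves only finitely many vectors. Also, a subalgebra containing $\omega$ in an indecomposable algebra is again indecomposable. Hence, for $V$ indecomposable and $g$ of finite order, it is enough that the finitely generated subalgebras of $V$ be moderate. Any indecomposable counterexample to the conjecture $A_g(V)\ne0$ must contain a finitely generated subalgebra $S$ with one of two properties. Either $S$ has no polynomial energy bounds in any norms, or $\dim S_{(k)}\ge e^{ck/\log k}$ for some $c>0$ and infinitely many $k$.}
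\end{rema}

\end{document}
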